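\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\ocM{\overline{\mathcal{M}}}
\newcommand\oM{\overline{\mathbf{M}}}
\newcommand\lH{\mathcal{H}^{\dagger}}
\newcommand\hQ{\widehat{\mathcal{Q}}}
\newcommand\CC{\mathbb{C}}
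\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\res{\operatorname{res}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Gr{\operatorname{Gr}}

\begin{document}

\title[Toroidal structures of log twisted differentials]{Toroidal structures of log twisted differentials beyond the hyperelliptic loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Chen and Q.~Chen proved that hyperelliptic loci of abelian differentials have toroidal compactifications which are finite over the Hodge bundle. We construct a canonical toroidal compactification of every linear subvariety of a stratum, in particular of every $\mathrm{GL}^+(2,\RR)$-orbit closure. It is finite over the Hodge bundle whenever some toroidal compactification is, and its projective version is the log canonical model. We then prove that a component of a holomorphic stratum has a finite toroidal compactification if and only if it is non-varying. We also determine all signatures for which the theorem of Chen and Chen remains true when the hyperelliptic involution is replaced by an arbitrary involution.
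\end{abstract}

\keywords{Abelian differential, log twisted differential, linear subvariety, non-varying stratum}
\maketitle
\tableofcontents

\section{Introduction}

Fix integers $\mu=(m_1,\ldots,m_n)$ with sum $2g-2$, where $2g-2+n>0$. Let $\cH(\mu)$ be the stratum of differentials on smooth curves of genus $g$ with labeled zeros and poles of these orders. Periods give local linear coordinates on $\cH(\mu)$. The stratum lies in the Hodge bundle $\cH\to\oM_{g,n}$, which we twist by the prescribed poles if some $m_i$ is negative.

In \cite{CC}, D.~Chen and Q.~Chen constructed the stack $\lH(\mu)$ of log twisted differentials, which is finite over $\cH$. They proved that the spin parity extends to it, and that its hyperelliptic version $\mathcal{H}yp(\mu)$ is both log smooth and finite over $\cH$ \cite[Theorem 5.1]{CC}. In this paper we determine how far the last theorem reaches, and what replaces it where it fails.

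\subsection{Compactification of linear subvarieties}

A \emph{linear subvariety} is a closed, reduced, $\CC^*$-invariant algebraic substack of $\cH(\mu)$ whose analytic branches are linear subspaces in period coordinates. We always replace it by its normalization $N$, which is smooth, and we write $\PP N=N/\CC^*$. Examples are the hyperelliptic loci, the loci of canonical covers of $k$-differentials, and all $\mathrm{GL}^+(2,\RR)$-orbit closures in holomorphic strata (\cite{EMM, Filip}).

A \emph{toroidal compactification} of $N$ is a log smooth Deligne-Mumford stack whose locus of trivial log structure is $N$, together with a proper representable extension of $N\to\cH$. We call it \emph{finite} if this extension is finite. Toroidal compactifications of $\PP N$ are defined in the same way, with $\oM_{g,n}$ in place of $\cH$.

\begin{thm}\label{thm:linear}
Let $N$ be any linear subvariety of any stratum.
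\begin{enumerate}
\item $N$ has a unique toroidal compactification $N^\dagger$ whose log canonical bundle is relatively ample over $\cH$. The morphism $N^\dagger\to\cH$ factors through $\lH(\mu)$.
\item $\PP N$ has a unique toroidal compactification $X_N$ whose log canonical bundle is ample. It is the normalized log Nash blowup of the closure of $\PP N$ in $\oM_{g,n}$.
\item The following conditions are equivalent:
\begin{enumerate}
\item $N$ has a finite toroidal compactification, which is then $N^\dagger$;
\item $X_N\to\oM_{g,n}$ is finite;
\item the normalized closure of $\PP N$ in $\oM_{g,n}$, with its reduced boundary, is log canonical.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}
For a hyperelliptic locus, uniqueness gives $N^\dagger=\mathcal{H}yp(\mu)$. Part (2) says that the log canonical model of $\PP N$ exists and is toroidal. In particular, the log canonical ring of every projectivized orbit closure is finitely generated.
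\end{remark}

\subsection{Finite compactifications of strata}

A component of a holomorphic stratum is \emph{non-varying} if all Teichm\"uller curves in it have the same sum of Lyapunov exponents. This dynamical property turns out to single out the components for which the conclusion of \cite[Theorem 5.1]{CC} holds.

\begin{thm}\label{thm:abelian}
Let $g\geq 2$ and let all $m_i$ be positive. A connected component of $\cH(\mu)$ has a finite toroidal compactification if and only if it is hyperelliptic, or $g+n\leq 6$, or it is one of
\[
\cH(3,2,1),\quad \cH(2,2,2)^{\rm odd},\quad \cH(5,3),\quad \cH(6,2)^{\rm odd}.
\]
Equivalently, it has a finite toroidal compactification if and only if it is non-varying.
\end{thm}

The last sentence follows by comparing our list with the classification of non-varying components. That classification is due to D.~Chen-M\"oller \cite{CMab} and Yu-Zuo \cite{YZ} for $g\leq5$, and it was recently completed by D.~Chen \cite{ChenVarying}. We do not know a proof of the equivalence that avoids the two lists.

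\subsection{Arbitrary involutions}

Let $\nu$ be a list of $n$ non-zero integers, each at least $-1$, with sum $4g-4$. Let $\cQ(\nu)$ be the stratum of quadratic differentials of signature $\nu$ that are not squares. Their canonical double covers, with all preimages of the singularities marked, form a linear subvariety $\hQ(\nu)$ of a holomorphic stratum. Its members carry an involution $\iota$ with $\iota^*\eta=-\eta$ whose quotient has genus $g$. The loci treated in \cite{CC} are those with $g=0$.

\begin{thm}\label{thm:quadratic}
A non-empty locus $\hQ(\nu)$ has a finite toroidal compactification exactly in the following cases:
\begin{enumerate}
\item $g=0$;
\item $g=1$, and $\nu=(a,-1^{a})$ or $\nu=(a,1,-1^{a+1})$ for some $a\geq 1$;
\item $2\leq g\leq 4$, $g+n\leq 6$, and $\nu\neq(6,6)$;
\item $2\leq g\leq 4$, $g+n=7$, some entry of $\nu$ equals $3$, and $\nu$ is not one of $(3,3,3,-1)$, $(10,3,-1)$, $(6,3,3)$.
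\end{enumerate}
\end{thm}

Exponents denote repeated entries. The signatures in (4) are
\begin{equation}\label{equ:list}
\begin{gathered}
(4,3,-1^3),\quad (3,2,1,-1^2),\quad (7,3,-1^2),\quad (5,3,1,-1),\quad (4,3,2,-1),\\
(3,3,1,1),\quad (3,2,2,1),\quad (8,3,1),\quad (7,3,2),\quad (5,4,3).
\end{gathered}
\end{equation}

\begin{remark}
This list should be compared with the non-varying quadratic strata of \cite{CMquad}. Theorem \ref{thm:quadratic} concerns the whole locus $\hQ(\nu)$. Each of $(3,3,3,-1)$, $(6,6)$, $(6,3,3)$ and $(3^4)$ has two non-hyperelliptic components, and we do not decide which of them fail to have a finite toroidal compactification.
\end{remark}

\subsection{Related works and comparison}

Multi-scale differentials give a normal crossings compactification of every stratum \cite{BCGGM3}. They were compared with log differentials in \cite{CGHMS}, and their log cotangent bundle was computed in \cite{CMZ}. Building on \cite{Benirschke}, Benirschke, Dozier and Grushevsky \cite{BDG} showed that the closure of a linear subvariety in that space is locally toric; see also \cite{CMS}. Thus the existence of some toroidal compactification of $\PP N$ is known. However, those spaces record the relative sizes of all components of the curve. In general they are not finite over the projectivized Hodge bundle, even for hyperelliptic loci, so they do not recover the theorem of \cite{CC}.

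Our proof of Theorem \ref{thm:linear} does not use multi-scale differentials. The Gauss-Manin connection produces vector fields on the log Nash blowup, and a theorem of Bergner \cite{Bergner} then shows that it is toroidal. The idea of studying log canonical models through the log Gauss map comes from the work of Hacking, Keel and Tevelev on subvarieties of tori \cite{HKT}. Our positivity lemma is a quantitative form of a semipositivity argument of Koll\'ar \cite{Kollar}. For Theorems \ref{thm:abelian} and \ref{thm:quadratic} we use the global residue condition of \cite{BCGGM1, BCGGM2}. The few facts about vanishing residues that we need are proved below. They belong to the general theory of Gendron and Tahar \cite{GT}.

\subsection{Conventions and notations}

We work over $\CC$ with fine and saturated log structures. We put $M=\oM_{g,n}$, with its boundary log structure. For a log stack $X$, the symbols $T_X$, $\Omega_X$ and $\omega_X$ denote the log tangent, log cotangent and log canonical sheaves. For a log curve $\pi\colon C\to S$ we write $\omega$ for the relative log cotangent bundle, that is, the dualizing sheaf twisted by the markings $\sigma_i$. A line bundle on a proper stack is ample if a power of it descends to an ample bundle on the coarse space.

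\section{The de Rham complex of a log twisted differential}

In this section we extend the period bundle, with its connection, over a log smooth stack that contains the log twisted differentials up to scale.

\subsection{The ambient log stack}

Let $C\to S$ be a stable log curve and $\beta\in\Gamma(C,\ocM_C^{gp})$. The lifts $b\in\cM_C^{gp}$ of $\beta$ are the local generators of a line bundle $\cO(-\beta)$. The rule $\nabla b=b\otimes d\log b$ defines an integrable log connection on it.

Let $\cD$ parameterize the pairs $(C\to S,\beta)$ in which $\beta$ has slope $m_i+1$ at each $\sigma_i$ and value $0$ on the component containing $\sigma_1$. Put $\cL=\cO(-\beta)$. At a geometric point with dual graph $G$, the section $\beta$ has a value $e_v\in\ocM_S^{gp}$ at each vertex $v$. Each edge $l$ can be oriented from a vertex $l^+$ to a vertex $l^-$ so that
\[
e_{l^-}=e_{l^+}+c_l\,e_l ,\qquad c_l\geq 0,
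\]
where $e_l$ is the smoothing element of the node. Let $\cZ\subset\cD$ be the locally closed substack over which $\cL\otimes\omega$ is the pull-back of a line bundle from the base. Denote that line bundle by $\cO(-1)$.

By Marcus and Wise \cite{MW}, the stack $\cD$ is representable and log \'etale over $M$, and $\cZ$ is proper over $M$. Over the locus of smooth curves we have $\cD=\mathbf{M}_{g,n}$ and $\cZ=\PP\cH(\mu)$.

We take $\lH(\mu)$ to be the stack of log twisted sections of the dualizing sheaf twisted by the poles, with contact orders $\max(m_i,0)$. It is representable and finite over $\cH$ by \cite[Theorem 1.1]{CC}.

\begin{lemma}\label{lem:scale}
There is a log smooth morphism $\lH(\mu)\to\cZ$ whose relative log cotangent bundle is trivial of rank one. For any log stack $X$ over $\cZ$, every point of $X$ lifts to a point of $X\times_{\cZ}\lH(\mu)$ lying over the zero section of $\cH$. The morphism $\cZ\to M$ is finite.
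\end{lemma}

\begin{proof}
A log twisted section of a line bundle $L$ is a section $\beta_0$ of $\ocM_C$ together with a trivialization of $L\otimes\cO(-\beta_0)$. Adjust the slopes at the markings and subtract the degeneracy $e$ at $\sigma_1$. We see that an object of $\lH(\mu)$ consists of
\begin{itemize}
\item an object of $\cZ$;
\item a section $e$ of $\ocM_S$ such that all $e+e_v$ lie in $\ocM_S$;
\item an isomorphism $\cO(-1)\cong\cO(e)$.
\end{itemize}
Along a strict square-zero extension with ideal $I$, the section $e$ extends uniquely, and the extensions of the isomorphism form a torsor under $1+I$. This proves the first claim.

Given $x\in X$, adjoin a free generator $e$ to $\ocM_{X,x}^{gp}$. The saturated monoid generated by $\ocM_{X,x}$ and the elements $e+e_v$ is sharp. Over the resulting log point we obtain a lift whose degeneracies are all non-zero, so its underlying differential vanishes. Taking $X=\cZ$ and using the finiteness of $\lH(\mu)\to\cH$, we see that $\cZ\to M$ is quasi-finite. Being proper, it is finite.
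\end{proof}

\subsection{Periods and residues}\label{ss:periods}

On the universal curve over $\cD$ consider the complex
\[
\cK=[\,\cL\xrightarrow{\ \nabla\ }\cL\otimes\omega\,]
\]
in degrees $0$ and $1$. Let $z\in\cZ$ have curve $C_z$, and let $\eta$ be a generator of $\cO(-1)_z$. Then $\eta$ identifies $\cL$ with $\omega^\vee$, so $H^0(\cL)=0$ and $H^1(\cL)=T_{M,z}$. We obtain an exact sequence
\begin{equation}\label{equ:anchor}
0\longrightarrow\CC\eta\longrightarrow\HH^1(C_z,\cK)\xrightarrow{\ a\ }T_{M,z}.
\end{equation}
If $C_z$ is smooth, the middle term is the cohomology of the complement of the poles relative to the other markings. Period coordinates identify it with the tangent space of $\cH(\mu)$ at $\eta$, and $a$ is, up to sign, the derivative of $\cH(\mu)\to M$. This is the standard deformation theory of differentials, see \cite[Section 2]{BCGGM2}.

The dimension of $\HH^1(\cK)$ jumps on the boundary, and we correct this by adding punctures. Fix $z\in\cZ$ with dual graph $G$. Choose an \'etale neighborhood $S$ of $z$ in $\cD$, and a section $p_v$ through a smooth unmarked point of each component $C_v$ of $C_z$. Put
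\[
\cK'=\Big[\,\cL\to\cL\otimes\omega\Big(\sum p_v\Big)\Big],\qquad \cE=\RR^1\pi_*\cK' .
\]
Let $\partial\colon\cE\to\bigoplus_v p_v^*\cL$ be the residue at the new punctures.

Choose lifts $s_v\in\cM_S^{gp}$ of the $e_v$. They are rational functions on $S$. Moreover, $s_v$ is a fiberwise horizontal generator of $\cL$ near the smooth unmarked part of $C_v$. For each edge $l$, let $\gamma_l$ be a small circle around the node on the branch $l^-$. We trivialize $\cL$ by $s_{l^-}$ and apply $\frac{1}{2\pi i}\int_{\gamma_l}$. On an analytic neighborhood of $z$ this defines
\[
\res=(\res_l)_l\colon\cE\longrightarrow\cO_S^{E(G)} .
\]
Let $H_1(G)\subset\CC^{E(G)}$ be the space of flows, that is, of vectors that are balanced at every vertex. A function $\lambda$ on the vertices acts on $\CC^{E(G)}$ by multiplying the coordinate $l$ by $\lambda_{l^-}$.

\begin{lemma}\label{lem:bundle}
After shrinking $S$, the following hold.
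\begin{enumerate}
\item $\cE$ is a vector bundle with a log connection, and its formation commutes with base change. On each fiber, $\ker\partial=\HH^1(\cK)$.
\item The map $\res$ is surjective.
\item Over the smooth curves, $\ker\partial=\res^{-1}\big(s^{-1}H_1(G)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\HH^0(C_z,\cK')=0$ because $H^0(\cL)=0$. Cover $C_z$ by the complement $W$ of the nodes and by a union $U$ of small Stein neighborhoods of the nodes. On $W$, the complex $\cK'$ computes the cohomology of $W$ minus the poles and the points $p_v$, relative to the other markings. Every component contains a puncture $p_v$. Therefore $\HH^2(W)=0$, and $\HH^1(W)\to\HH^1(W\cap U)$ is onto. Since $\HH^2(U)=0$, the Mayer-Vietoris sequence shows that $\HH^2(C_z,\cK')=0$ and that $\HH^1(C_z,\cK')\to\HH^1(U)$ is onto.

Cohomology and base change now shows that $\cE$ is a vector bundle compatible with base change. The complex $\cK'$ is the relative log de Rham complex of $\cL$ once the $p_v$ are marked. Hence the construction of Katz and Oda \cite{KO} gives $\cE$ its Gauss-Manin log connection. The residue sequence for $\cK\subset\cK'$ gives the rest of (1).

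Let $y$ be a coordinate on the branch $l^-$, and let $b$ be the generator $s_{l^-}y^{-c_l}$ of $\cL$ at the node. The local section $y^{c_l}b\otimes dy/y$ has $\res_l=1$. Together with the surjection onto $\HH^1(U)$, this proves (2).

On a smooth fiber, $2\pi i\,s_{l^-}\res_l$ is the period along $\gamma_l$. The circles $\gamma_l$ cut the fiber into subsurfaces, each containing exactly one $p_v$. So (3) is Stokes' theorem.
\end{proof}

\section{Linear subvarieties}

In this section we prove Theorem \ref{thm:linear}. We may assume that $N$ is connected. Put $d=\dim\PP N$.

\subsection{The log Nash blowup}

The tangent spaces of $\PP N$ define a morphism $\PP N\to\Gr_d(T_M)$. Let $X=X_N$ be the normalization of the closure of its image. It is representable and projective over $M$, and the preimage of $\mathbf{M}_{g,n}$ in it is $\PP N$. Let $D$ be the reduced boundary divisor, and let $\cT\subset T_M|_X$ be the tautological subbundle. Since $X$ is normal and $\cZ\to M$ is finite, $X\to M$ factors through $\cZ$.

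We use the following two results.

\begin{thm}[Seidenberg \cite{Seidenberg}]\label{thm:seidenberg}
Every derivation of a finitely generated integral $\CC$-algebra extends to its normalization.
\end{thm}

\begin{thm}[Bergner {\cite[Theorem 1.4(a)]{Bergner}}]\label{thm:bergner}
Let $Y$ be a normal quasi-projective variety with a reduced divisor $D_Y$. Suppose that the sheaf of reflexive logarithmic one-forms is locally free and is locally generated by closed forms. Then $(Y,D_Y)$ is analytically locally isomorphic to a toric variety with its toric boundary.
\end{thm}

\subsection{Log smoothness}

Work over a chart $S$ as in Section \ref{ss:periods}, and write $X_S=X\times_{\cD}S$. We fix a generator $\eta$ of $\cO(-1)$ on the preimage of $\cZ$ in $S$. The map $a$ of \eqref{equ:anchor} is then the restriction of a map of vector bundles
\[
a\colon\cE\to R^1\pi_*\cL\cong T_S
\]
on this preimage. Here $T_S$ is the pull-back of $T_M$, because $S$ is log \'etale over $M$.

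The tangent spaces of $N$ form a subbundle of $\cE$ of rank $d+1$ over $\PP N$. This subbundle is horizontal because $N$ is linear. Let $P\subset\Gr_{d+1}(\cE)$ be the reduced closure of the corresponding image of $\PP N$, and let $\cS$ be the tautological subbundle on $P$.

\begin{lemma}\label{lem:lift}
The normalization of $P$ is $X_S$, and $\cT=a(\cS)$.
\end{lemma}

\begin{proof}
By continuity, every fiber of $\cS$ contains $\eta$ and lies in $\ker\partial$. By \eqref{equ:anchor}, $a(\cS)$ is therefore a subbundle of rank $d$. It extends the tangent bundle of $\PP N$, so it defines a proper birational morphism from the normalization of $P$ to $X_S$. A fiber of $\cS$ is the full preimage in $\ker\partial$ of its image under $a$. Hence this morphism is finite, and it is an isomorphism because $X_S$ is normal.
\end{proof}

\begin{proposition}\label{prop:toroidal}
With the divisorial log structure of $D$, the stack $X$ is log smooth and $T_X=\cT$. In particular, $\omega_X$ is relatively ample over $M$.
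\end{proposition}

\begin{proof}
We first show that local sections of $\cT$ are regular vector fields on $X$. Give $\Gr=\Gr_{d+1}(\cE)$ the log structure pulled back from $S$. The connection on $\cE$ lifts log tangent vectors of $S$ to horizontal log tangent vectors of $\Gr$. For a local section $u$ of $\cS$, the horizontal lift of $a(u)$ is a section of $T_{\Gr}|_P$. It thus defines a derivation $\xi\colon\cO_{\Gr}\to\cO_P$.

At a general point, $a(u)$ is tangent to $\PP N$, and $\cS$ is horizontal along $\PP N$. So $\xi$ is tangent to $P$ there. Since $P$ is reduced, $\xi$ kills the ideal of $P$ and is a derivation of $\cO_P$. By Theorem \ref{thm:seidenberg} and Lemma \ref{lem:lift}, it is a regular vector field on $X_S$. These vector fields generate $\cT$.

Locally on $M$, the bundle $\Omega_M$ is generated by forms $d\log f$, with $f$ invertible away from the boundary. Near any point of $X$ choose such functions $f_1,\ldots,f_d$ for which the $d\log f_j$ form a basis of $\cT^\vee$. Let $\xi_1,\ldots,\xi_d$ be the dual basis. If $f$ is an equation of the boundary of $M$, then $\xi_j(f)/f$ is regular. Hence $\xi_j$ is tangent to $D$. Conversely, a vector field $\xi$ tangent to $D$ equals $\sum_j(\xi(f_j)/f_j)\,\xi_j$, and these coefficients are regular by normality.

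Thus the $d\log f_j$ are a basis of the reflexive logarithmic one-forms on $(X,D)$. They are closed, so Theorem \ref{thm:bergner} applies on \'etale charts. By Artin approximation the analytic toric models can be taken \'etale, so $X$ is log smooth. Finally, $\omega_X=\det\cT^\vee$ is the pull-back of the Pl\"ucker bundle under the finite morphism $X\to\Gr_d(T_M)$.
\end{proof}

\subsection{Positivity}

Let $\kappa=\pi_*(c_1(\omega)^2)$. The class $\kappa$ is ample on $M$, and the classes $\psi_i$ are nef \cite[Chapter XIV]{ACG}.

\begin{lemma}\label{lem:positive}
For each stable pair $(g,n)$ with $n\geq1$ there is an $\epsilon>0$ with the following property. Let $B\to\oM_{g,n}$ be a morphism from a smooth projective curve whose image meets $\mathbf{M}_{g,n}$. Then every non-zero quotient bundle of $\Omega_{\oM_{g,n}}|_B$ has degree at least $\epsilon\deg_B\kappa$.
\end{lemma}

\begin{proof}
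Let $\pi\colon Y\to B$ be the family and $F$ a fiber. Write $A=c_1(\omega)$, $k=A^2=\deg_B\kappa$ and $\chi=A\cdot F=2g-2+n$. The Hodge index theorem gives $(A-\chi\sigma_i)^2\leq 0$, that is,
\begin{equation}\label{equ:hodge}
\deg_B\psi_i\geq k/\chi^2 .
\end{equation}
Under $Y\to\oM_{g,n+1}$, the class $A$ is the pull-back of $\psi_{n+1}$. The class $A-\sigma_i$ is the pull-back of $\psi_{n+1}$ from the space in which the $i$-th marking is forgotten. Hence $A$ and all $A-\sigma_i$ are nef. Put
\[
A'=A-\frac{1}{n+1}\sum_i\sigma_i=\frac{1}{n+1}\Big(A+\sum_i(A-\sigma_i)\Big),
\qquad \epsilon=\frac{1}{(n+1)(\chi+1)^2}.
\]

We claim that $A'-\epsilon kF$ is nef. This is clear on vertical curves. On $\sigma_i$ it follows from $(A-\sigma_i)\cdot\sigma_i=\deg_B\psi_i$ and \eqref{equ:hodge}. Any other irreducible curve $R$ carries a generically smooth $(n+1)$-pointed family, whose class $\kappa$ is $\pi^*\kappa+\psi_{n+1}$. For that family, \eqref{equ:hodge} gives $A\cdot R\geq k\,(F\cdot R)/(\chi+1)^2$. This proves the claim.

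Put $\cF=\Omega_{\oM_{g,n}}|_B=\pi_*\cO(K_{Y/B}+A)$, and suppose that $\cF$ has a quotient line bundle $Q$ of degree less than $\epsilon k$. Then $A'-\pi^*Q$ is nef and big. The pair $(Y,\frac1{n+1}\sum\sigma_i)$ is klt, so Kawamata-Viehweg vanishing gives $H^1(Y,K_Y+A-\pi^*Q)=0$. By the Leray sequence, $H^1(B,K_B\otimes\cF\otimes Q^{-1})=0$. But this group surjects onto $H^1(B,K_B)\neq0$, a contradiction.

The same argument applies after any finite base change. So the $\mathbb{Q}$-twist of $\cF$ by $-\epsilon\kappa$ is nef, and the lemma follows (see \cite[Sections 6.1 and 6.2]{Lazarsfeld}).
\end{proof}

\begin{proposition}\label{prop:ample}
The line bundle $\omega_X$ is ample.
\end{proposition}

\begin{proof}
Let $B\to X$ be a morphism from a smooth projective curve. After a finite base change, the family of curves over $B$ is glued from at most $2g-2+n$ generically smooth stable pointed families $Y_v\to B$. Let $\cF_v$ and $k_v$ be the corresponding bundles and $\kappa$-degrees. Then $\deg_B\kappa=\sum k_v$. The residues of quadratic differentials at the glued nodes give an exact sequence
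\[
0\longrightarrow\bigoplus_v\cF_v\longrightarrow\Omega_M|_B\longrightarrow\cO_B^{\oplus r}\longrightarrow0 .
\]
By Lemma \ref{lem:positive}, $\Omega_M|_B$ is nef. Hence so is its quotient $\Omega_X|_B$.

Suppose that $k_v>0$, so that $Y_v$ is not isotrivial. A general tangent vector of $B$ is tangent to a log stratum of $X$, and hence lifts to $T_X$. The image of this lift under $T_X\to T_M\to\cF_v^\vee$ is the Kodaira-Spencer class of $Y_v$, which is non-zero. Therefore $\cF_v\to\Omega_X|_B$ is non-zero. The saturation of its image has degree at least $\epsilon k_v$, and the quotient by this saturation is nef. Here $\epsilon$ is the smallest of the finitely many constants that can occur.

It follows that $\omega_X-\epsilon'\kappa$ is nef, where $\epsilon'=\epsilon/(2g-2+n)$. By Proposition \ref{prop:toroidal}, $\omega_X+m\kappa$ is ample for large $m$. The class $\omega_X$ is a positive combination of these two classes, so it is ample.
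\end{proof}

\subsection{The compactification over the Hodge bundle}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The open part $\PP N$ maps to the locus of trivial log structure in $\cZ$, so $X\to\cZ$ is a morphism of log stacks. Put
\[
N^\dagger=X\times_{\cZ}\lH(\mu).
\]
By Lemma \ref{lem:scale}, $N^\dagger$ is log smooth and $\omega_{N^\dagger}$ is the pull-back of $\omega_X$. Its locus of trivial log structure is $N$. It is finite over the ordinary fiber product. Hence $N^\dagger\to\cH$ is proper and representable, and $\omega_{N^\dagger}$ is relatively ample. With Proposition \ref{prop:ample}, this proves existence in (1) and (2).

Let $f\colon Y\to\cH$ be any toroidal compactification of $N$. Toroidal pairs are log canonical, and any two compactifications have a common log resolution. Hence the algebra $\bigoplus_m f_*\omega_Y^{\otimes m}$ does not depend on $Y$. If $\omega_Y$ is relatively ample, then $Y$ is the relative Proj of this algebra. This proves uniqueness in (1).

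The same argument works over $M$, and there it applies to every log canonical pair compactifying $\PP N$. This gives uniqueness in (2) and the implication (c)$\Rightarrow$(b). If (b) holds, then $X$ is the normalized closure, so (c) holds. Moreover $N^\dagger$ is then finite, so (a) holds. Finally, if (a) holds, then $N^\dagger$ is finite by uniqueness. By Lemma \ref{lem:scale}, its fiber over $(C,0)\in\cH$ surjects onto the fiber of $X$ over $C$. This gives (b).
\end{proof}

\section{Limits of tangent spaces}

From now on $N$ is either a holomorphic stratum or a locus $\hQ(\nu)$. In the first case, conditions that involve $\iota$ are to be ignored. We say that a union of components of $N$ is \emph{finite} if it satisfies the conditions of Theorem \ref{thm:linear}(3). In this section we express finiteness in terms of residues.

\subsection{Level differentials}

Let $G$ be a dual graph with a \emph{depth function} $h\colon V(G)\to\ZZ$. Orient the edges so that $h(l^+)\leq h(l^-)$. An edge is \emph{horizontal} if equality holds. Let $E_i$ be the set of edges with $h(l^-)=i$. For a subspace $H\subset\CC^{E(G)}$ put
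\[
\gr H=\lim_{\tau\to0}\tau^{-h}H=\bigoplus_i\gr_iH .
\]
Here $\gr_iH$ is the projection to $\CC^{E_i}$ of the vectors in $H$ that are supported on $\bigcup_{j\leq i}E_j$. Thus $\gr_iH_1(G)$ consists of the vectors on $E_i$ that are balanced at each vertex of depth $i$ and at each connected component of the subgraph of depth less than $i$.

\begin{definition}
A \emph{level differential} for $N$ consists of a stable pointed curve $C$, a depth function on its dual graph $G$, and a non-zero meromorphic differential $\eta_v$ on each normalized component. We require the following.
\begin{enumerate}
\item The orders at the markings are the prescribed ones, and all other zeros and poles lie at nodes.
\item The orders at the branches $l^+$ and $l^-$ of a node are $c_l-1$ and $-c_l-1$, with $c_l\geq0$. We have $c_l=0$ exactly when $l$ is horizontal, and then the two residues are opposite.
\item The vector $r$ of residues at the branches $l^-$ lies in $\gr H_1(G)$.
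\item For $\hQ(\nu)$, an involution $\iota$ of $C$ is given, which preserves $h$, permutes the markings as prescribed, and satisfies $\iota^*\eta=-\eta$. It fixes no unmarked smooth point and does not exchange the two branches of any node.
\end{enumerate}
\end{definition}

Condition (3) is the global residue condition. For a stratum we put $H=H_1(G)$. For $\hQ(\nu)$ we orient the edges invariantly and let $H$ be the anti-invariant part of $H_1(G)$. In both cases $r\in\gr H$.

By an \emph{arc} we mean a meromorphic family $\eta_\tau$ in $N$ over a punctured disc. After a base change it has a stable limit, to which the involution extends. Let $h(v)$ be the vanishing order of the family along $C_v$. The limits of $\tau^{-h(v)}\eta_\tau$ on the components form the \emph{limit} of the arc.

\begin{thm}[\cite{BCGGM1, BCGGM2}]\label{thm:smoothing}
The limit of an arc is a level differential. Conversely, every level differential is the limit of an arc, up to one scalar for each depth and an order-preserving change of the depth function. Markings of order zero are allowed.
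\end{thm}

In this form, the theorem is also contained in the statement that multi-scale differentials and multi-scale quadratic differentials compactify their strata \cite{BCGGM3, CMZarea}.

\begin{lemma}\label{lem:parity}
Consider a level differential for $\cH(\mu)$ whose orders at all markings and at all non-horizontal nodes are even. Let $Z$ run over the connected curves obtained by cutting the non-horizontal nodes, and regard $\eta|_Z$ as a meromorphic section of the dualizing sheaf of $Z$. Then every arc with this limit has spin parity
\[
\sum_Z h^0\big(Z,\cO(\tfrac12\operatorname{div}\eta|_Z)\big)\pmod 2 .
\]
\end{lemma}

\begin{proof}
By \cite[Section 4]{CC}, the parity is that of the spin bundle on the limit curve with orbifold structure at the nodes of odd contact order. These are the non-horizontal nodes. All sections of the spin bundle vanish at them, and its push-forward to $Z$ is $\cO(\frac12\operatorname{div}\eta|_Z)$.
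\end{proof}

\subsection{Flexibility}

\begin{definition}
A level differential is \emph{flexible} if there is an $\iota$-invariant function $\lambda\colon V(G)\to\CC$, constant along horizontal edges, such that
\[
\lambda r\in\gr H\qquad\text{and}\qquad\lambda\gr H\not\subset\gr H .
\]
\end{definition}

\begin{proposition}\label{prop:criterion}
If a component of $N$ is not finite, then it contains an arc with a flexible limit. Conversely, if $\eta$ is flexible, then some component of $N$ is not finite and contains an arc whose limit differs from $\eta$ by a scalar on each component of the curve.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:scale} and \ref{lem:lift}, a component is finite if and only if, for every $z\in\cZ$, its tangent spaces have only finitely many limits $\cS_0\subset\cE_z$. Every such limit is attained along an arc.

Take an arc whose class in $\cZ$ tends to $z$, and scale it to be the chosen generator $\eta$ of $\cO(-1)$. Write $s_v=u_v\tau^{h(v)}+\cdots$ with $u_v\neq0$. The limit $\eta^z_v$ of $\eta/s_v$ on $C_v$ depends only on $z$, and the limit of the arc is $(u_v\eta^z_v)_v$. We claim that
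\begin{equation}\label{equ:limit}
\res(\cS_0)=u^{-1}\gr H,
\end{equation}
and that this subspace determines $\cS_0$ once $z$ and $\iota$ are fixed.

Over the disc, $\cV=\RR^1\pi_*\cK=\ker\partial$ is a subbundle of $\cE$. By Lemma \ref{lem:bundle}, it is the preimage under the surjection $\res$ of the subbundle that extends $s^{-1}H_1(G)$. Hence
\[
\cV_0=\res^{-1}\big(u^{-1}\gr H_1(G)\big).
\]
For a stratum we have $\cS_0=\cV_0$, and the claim follows.

For $\hQ(\nu)$, the involution acts on $\cK$ over the whole disc, since $\eta$ identifies $\cL$ with $\omega^\vee$ and $\iota^*\eta=-\eta$. Its action on the central fiber depends only on $z$ and $\iota$. It also acts on $\cO^{E(G)}$ by $s^{-1}\iota s$, which is regular because $h$ is invariant. The restriction of $\res$ to $\cV$ is equivariant, and $\cS$ is the anti-invariant part of $\cV$. Taking anti-invariant parts gives \eqref{equ:limit}. It follows that $\cS_0$ consists of the anti-invariant classes in $\HH^1(C_z,\cK)$ whose residues lie in $u^{-1}\gr H$. This proves the claim.

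Suppose that there are infinitely many limits at $z$. There are only finitely many involutions and orderings of the vertices. So two arcs share these data and have leading coefficients $u,u'$ with $u^{-1}\gr H\neq u'^{-1}\gr H$. Both limits are level differentials. Hence $\lambda=u'/u$ shows that the first of them is flexible.

Conversely, let $\eta$ be flexible. For all but finitely many $t\in\CC$, the collection $(1+t\lambda)\eta$ is a level differential, hence the limit of an arc. Infinitely many of these arcs lie in the same component and tend to the same point $z$. For them, the subspaces \eqref{equ:limit} are $(1+t\lambda)^{-1}\gr H$, up to a fixed diagonal matrix. This rational function of $t$ is not constant, because $\lambda$ does not preserve $\gr H$. So there are infinitely many limits at $z$.
\end{proof}

\section{Finite compactifications}

In this section we prove Theorems \ref{thm:abelian} and \ref{thm:quadratic}.

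\subsection{Statements and results}

We call a component of a holomorphic stratum \emph{listed} if $g+n\leq6$ or if it is one of the four components displayed in Theorem \ref{thm:abelian}. We call $\nu$ and $\hQ(\nu)$ \emph{listed} if $\nu$ occurs in Theorem \ref{thm:quadratic}. The two theorems follow from Proposition \ref{prop:criterion} and the next three statements.

\begin{lemma}\label{lem:hyp}
The hyperelliptic components of $\cH(2g-2)$ and $\cH(g-1,g-1)$ are finite.
\end{lemma}

\begin{proof}
Their projectivizations parameterize hyperelliptic curves with a marked Weierstrass point or a marked conjugate pair. The tangent space is the part of $T_M=R^1\pi_*\omega^\vee$ that is invariant under the hyperelliptic involution. Along an arc, this involution extends to the stable limit. The limit tangent space is then the invariant part for one of finitely many automorphisms of the limit curve that permute the markings.
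\end{proof}

\begin{proposition}\label{prop:flexible}
Unlisted non-hyperelliptic components of holomorphic strata are not finite. Unlisted loci $\hQ(\nu)$ are not finite.
\end{proposition}

\begin{proposition}\label{prop:rigid}
No arc in a listed component or locus has a flexible limit.
\end{proposition}

\subsection{Construction of flexible differentials}

Put $k=1$ for abelian signatures and $k=2$ for quadratic ones. We use two operations on signatures:
\begin{itemize}
\item \emph{splitting} replaces an entry by several entries with the same sum;
\item \emph{merging} replaces two entries $x,y$ by $x+y+2k$, and raises the genus by one.
\end{itemize}
Both preserve the existence of a flexible level differential. Indeed, attach at the markings concerned a rational curve that carries the new markings, or its canonical double cover if $k=2$, and place it at a new greatest depth. The old curve is connected, so the new residue condition is the residue theorem. The spaces $\gr_iH$ at the old depths do not change. In the situation of Lemma \ref{lem:parity}, the parity does not change as long as all orders stay even.

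\begin{proof}[Proof of Proposition \ref{prop:flexible}]
\noindent{\bf Abelian differentials.}
Take two elliptic curves with holomorphic differentials at depth $0$. At depth $1$ take curves $B_1,\ldots,B_b$, each joined to both elliptic curves by a double pole, with residues $\pm r_j$. Then
\begin{equation}\label{equ:example}
\gr H\cong\{x\in\CC^b: x_1+\cdots+x_b=0\}.
\end{equation}
We get a flexible level differential in two cases: if $b=2$ and $r_1=r_2=0$, or if $b=3$ and the $r_j$ are non-zero with sum zero.

Two copies of $d(t+1/t)$ give the signature $(1^4)$. Three suitable multiples of $(t-1)^2t^{-2}dt$ give $(2,2,2)$, with even parity by Lemma \ref{lem:parity}. Next consider, on an elliptic curve,
\[
\frac{dt}{(\wp(t)-\alpha)(\wp(t)-\alpha')}.
\]
This differential has signature $(4,-2,-2)$ and no residues in the following two situations. If $\alpha\neq\alpha'$ are branch values of $\wp$, it is even. If $\alpha=\alpha'=\wp(t_0)$ with $\wp''(t_0)=0$, it is odd. So $(4,4)$ occurs with both parities.

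We now apply the two operations.
\begin{itemize}
\item For $g=3$, the only unlisted signature is $(1^4)$.
\item For $g=4$, merging gives $(4,1,1)$, and splitting gives all signatures with two entries $1$. The only other unlisted component is $(2,2,2)^{\rm even}$.
\item For $g=5$, merging $(4,1,1)$ gives $(7,1)$, and hence all signatures with an entry $1$. Splitting $(4,4)$ gives $(4,2,2)$ and $(2^4)$ with both parities. From $(2,2,2)^{\rm even}$ we get $(6,2)^{\rm even}$, and then $(3,3,2)$.
\item For $g\geq6$, merging $(4,4)$ gives $(10)$ with both parities. Splitting off a $2$ and merging again, repeatedly, gives $(2g-2)$ with both parities. Splitting then gives all cases.
\end{itemize}
In each case Proposition \ref{prop:criterion} yields a component which is not finite and which has the given signature and parity. It is not hyperelliptic, by Lemma \ref{lem:hyp}. A non-hyperelliptic component is determined by its signature and, for even signatures, by its parity \cite{KZ}. This is unaffected by labeling the zeros, see \cite[Section 1]{CG}. The abelian case follows.

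\smallskip
\noindent{\bf Quadratic differentials.}
We describe the quotient curves. Take one elliptic curve at depth $0$. Attach rational curves $B_1,\ldots,B_b$ at depth $1$ by their poles of order four at $t=\infty$, using multiples of the following differentials.
\[
\begin{array}{c|c|c|c}
b&\text{differential on }B_j&\text{residue of its root at }\infty&\nu\\ \hline
3&t(t-1)^{-1}dt^2&\neq0&(1^3,-1^3)\\
2&t^2(t^2-1)^{-1}dt^2&0&(2^2,-1^4)\\
3&t^3(t-1)^{-3}dt^2&\neq0&(3,3,3,-1)\\
2&t^6(t^2-1)^{-3}dt^2&0&(6,6)
\end{array}
\]
In the last two rows, the triple poles are glued to the poles of one further rational curve of depth $0$ that has four simple poles. On the canonical covers, $\gr H$ is again given by \eqref{equ:example}. So all four signatures have flexible level differentials.

If $g=1$, an unlisted signature has at least three positive entries, or two entries that are at least $2$. It arises from one of the first two rows by splitting. If $g\geq5$, every signature arises from $(6,6)$ by merging and splitting.

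Let $2\leq g\leq4$ and $g+n=7$. The unlisted signatures that contain $3$ are $(3,3,3,-1)$ and its two merges. Suppose that no entry is $3$. The numbers $x+4$, for $x$ in $\nu$, then lie in the semigroup generated by $3$ and $5$. They add up to $24$, and merging adds them. So they are obtained by grouping either $(5^3,3^3)$ or $(3^8)$. In the second case there are at most five groups, so at most four groups have odd size. Hence the numbers are also obtained by grouping $(6^2,3^4)$. Thus $\nu$ arises from one of the first two rows by merging.

Finally let $2\leq g\leq 4$ and $g+n\geq8$. We add two entries so that the new signature either contains $6$ or does not contain $3$.
\begin{itemize}
\item If there are two entries $3$, add them. If there is exactly one, add it to any other entry.
\item If there is no entry $3$ and there are at least three positive entries, add two positive entries of the same parity.
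\item Otherwise there are two positive entries with sum at least $6$, and we add them, or there is a single positive entry, which is at least $7$, and we add $-1$ to it.
\end{itemize}
By \eqref{equ:list} the new signature is unlisted, and $\nu$ arises from it by splitting. Induction on $n$ and Proposition \ref{prop:criterion} complete the proof.
\end{proof}

\subsection{Blocks}

Fix a flexible level differential, and a depth $i$ with $\lambda\gr_iH\not\subset\gr_iH$. In the abelian case, replace $C$ by two disjoint copies that carry $\eta$ and $-\eta$ and are exchanged by $\iota$. The anti-invariant flows are then the original $H$.

In both cases we work on $C'=C/\iota$ with the quadratic differential $q=\eta^2$. \emph{All orders below are orders of $q$.} Thus $C'$ has genus $g$ and $n$ markings, with non-zero orders $\nu$. In the abelian case $\nu=2\mu$. The two orders at a node add up to $-4$. At a non-horizontal node, the order on the branch of smaller depth is at least $-1$.

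The \emph{ends} of a connected subcurve are its markings and the points where it meets the rest of $C'$. We use the following two facts repeatedly.
\begin{itemize}
\item[(F1)] The orders at the ends of a connected subcurve of arithmetic genus $\gamma$ add up to $4\gamma-4$.
\item[(F2)] From every component one reaches a marking along a path, possibly empty, of strictly increasing depth.
\end{itemize}
For (F2), note that on a stable component the numbers $\operatorname{ord}q+2$ at the special points have a positive sum.

A \emph{piece} is a connected component of the subcurve of depth less than $i$. It is \emph{abelian} if its preimage in $C$ is disconnected. The ends of an abelian piece have even non-negative orders, so its genus is positive. The ends of any piece have order at least $-1$, so a piece of genus zero has at least four ends of order $-1$.

A \emph{block} is a connected component of the subcurve of depth $i$. For a block $B$, consider the edges of $E_i$ whose vertex $l^-$ lies over $B$. Let $V_B$ be the space of anti-invariant vectors on these edges that are balanced at the vertices over $B$. Choose one lift of each abelian piece. Summing over the edges that leave these lifts defines
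\[
\rho_B\colon V_B\longrightarrow\CC^{\{\text{abelian pieces}\}} .
\]
At a non-abelian piece, balancing follows from anti-invariance. Hence
\begin{equation}\label{equ:gr}
\gr_iH=\Big\{(x_B)\in\bigoplus_B V_B:\ \sum_B\rho_B(x_B)=0\Big\}.
\end{equation}
Let $r_B\in V_B$ be the residue vector of $\eta$, and put $R_B=\rho_B(r_B)$. We call $B$ \emph{active} if $\rho_B\neq0$, and \emph{null} if $R_B=0$. If the preimage of $B$ is disconnected and $B$ meets the pieces in only one point, then $B$ is not active.

Let $B$ be active. Write $g_B$ for its arithmetic genus, and $e_B\geq1$ for the number of its nodes with abelian pieces. At these nodes $B$ has poles of even order at least four, which we call its \emph{attaching poles}. The non-zero orders at its other ends are its \emph{free orders}. Let $n_B$ be their number, and put
\[
w_B=g_B+e_B+n_B-1 .
\]
By (F1),
\begin{equation}\label{equ:free}
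\text{the sum of the free orders of }B\ \geq\ 4(g_B+e_B-1)=4(w_B-n_B),
\end{equation}
with equality if and only if all attaching poles have order four.

\begin{lemma}\label{lem:block}
Let $B$ be an active block.
\begin{enumerate}
\item $B$ has a positive free order, and $w_B\geq2$.
\item If $B$ is null and $w_B=2$, then $(g_B,e_B,n_B)=(1,1,1)$, the preimage of $B$ is connected, and the attaching pole has order at least six.
\item If $B$ is null and all its attaching poles have order four, then its free orders are not $(3,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $n_B=0$, then \eqref{equ:free} forces $(g_B,e_B)=(0,1)$. If $(g_B,e_B)=(0,1)$ and $n_B\leq1$, then all orders are even and the attaching pole is the only polar end. So $B$ is not active. Thus $n_B\geq1$ and $w_B\geq2$, and \eqref{equ:free} gives a positive free order.

(2) There are three possibilities for $(g_B,e_B,n_B)$.

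Suppose it is $(0,1,2)$, and consider the component that contains the attaching pole. By (F1), every subtree of $B$ hanging from this component carries a free order. So on it $q$ has at most two other zeros or poles, and it is a multiple of $t^x(t-1)^{-2c}dt^2$ with $c\geq2$. The residue of the square root at the attaching pole $t=1$ is a non-zero multiple of $\binom{x/2}{c-1}$. It vanishes only for $x\in\{0,2,\ldots,2c-4\}$. In that case $B$ is irreducible and $q$ is a square with a single pole, so $B$ is not active.

Suppose it is $(0,2,1)$. All orders are even, so the preimage of $B$ is disconnected and $\dim V_B=1$. Since $B$ is active and null, $r_B=0$. Hence $B$ has no horizontal nodes, and $\sqrt q=df$ for a rational function $f$. As $df$ has two poles and one zero, that zero has order $\deg f$. This is impossible.

Suppose it is $(1,1,1)$. The preimage of $B$ is connected because $B$ is active. If the attaching pole has order four, glue an elliptic curve of smaller depth to it, and regard the other ends as markings. Since $B$ is null, this is a level differential. By Theorem \ref{thm:smoothing}, $\cQ(4)$ is non-empty. But $\cQ(4)$ and $\cQ(3,1)$ are empty by Masur and Smillie \cite{MS}.

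(3) Here $g_B+e_B=2$ by \eqref{equ:free}. Glue one elliptic curve to all attaching poles, with one of its lifts taking the place of the chosen lifts of the pieces. Since $B$ is null, we again get a level differential. Its smoothing would lie in $\cQ(3,1)$.
\end{proof}

\subsection{Two counting formulas}

By flexibility and \eqref{equ:gr}, there is an $x\in\gr_iH$ for which $\sum_B\lambda_B\rho_B(x_B)$ is non-zero at some abelian piece. Consider the union of all abelian pieces and all active blocks, and let $K$ be its connected component containing that piece. Then $\lambda$ is not constant on the blocks of $K$, and
\begin{equation}\label{equ:relations}
\sum_{B\subset K}R_B=0,\qquad\sum_{B\subset K}\lambda_BR_B=0 .
\end{equation}
So the number $b$ of blocks in $K$ is at least two. \emph{If $b=2$, both blocks are null.}

Let $g_K$ be the arithmetic genus of $K$. Let $\nu_K$ be the list of non-zero orders at its ends, and let $n_K$ be the length of this list. We have $g_K=1+\sum_U(g_U-1)+\sum_B(g_B+e_B-1)$, where $U$ and $B$ run over the pieces and blocks of $K$. Hence
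\begin{equation}\label{equ:count1}
g_K+n_K\ \geq\ 1+\sum_U(g_U-1)+\sum_Bw_B .
\end{equation}

Let $J$ run over the connected components of the closure of $C'\smallsetminus K$. Suppose that $J$ has genus $g_J$, has $n_J$ markings, and meets $K$ in $e_J$ points, of which $o_J$ have order zero on $K$. Then
\begin{equation}\label{equ:count2}
g=g_K+\sum_J(g_J+e_J-1),\qquad g+n=g_K+n_K+\sum_J\delta_J,
\end{equation}
where $\delta_J=g_J+n_J+o_J-1$.

If $n_J=0$, then all components of $J$ have depth less than $i$, by (F2). So $J$ is a piece that meets a block of $K$ without lying in $K$. Such a piece is non-abelian and has $o_J=0$.

\subsection{The listed signatures}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Suppose that the flexible level differential above is the limit of an arc in a listed component or locus. We have $g\geq g_K\geq1$. In the quadratic case we also have $g\leq4$.

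\smallskip
\noindent{\bf Step 1: $g\geq2$, and all $\delta_J\geq0$.}
If $\delta_J<0$, then $J$ is a piece of genus zero without markings. So we are in the quadratic case, and $e_J\geq4$. By \eqref{equ:count2} we get $g=4$, $g_K=1$ and $e_J=4$, and $J$ meets $K$ in four triple poles.

In this situation, and also when $g=1$, the curve $K$ consists of one piece of genus one and of rational blocks with $e_B=1$. All remaining parts of the complement are rational trees attached at one point. Let $\nu_B$ list the orders of the markings on $B$ and on the trees attached to $B$. It is non-empty by (F2). Let $j_B$ be the number of nodes between $B$ and $J$, with $j_B=0$ if $g=1$. By (F1), the sum of $\nu_B$ is $3j_B$. Its length is at least $n_B-j_B$. If $b=2$, then $n_B=w_B\geq3$ by Lemma \ref{lem:block}(2).

If $g=1$, it follows that $\nu$ has three disjoint non-empty sublists of sum zero, or two such sublists of length at least three. If $g=4$, then $\nu$ has three disjoint non-empty sublists with sums divisible by $3$, or two such sublists, neither of which is $(3)$. No listed signature has these properties.

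\smallskip
\noindent{\bf Step 2: $g+n=g_K+n_K=7$.}
We now have $g_K+n_K\leq g+n\leq7$. Suppose first that all pieces of $K$ have genus one. Then all attaching poles have order four. By Lemma \ref{lem:block} and \eqref{equ:count1}, equality holds, and one of the following occurs:
\begin{itemize}
\item[(I)] $b=3$, and $w_B=2$ for all blocks;
\item[(II)] $b=2$, and $w_B=3$ for both blocks.
\end{itemize}
Otherwise $\sum w_B\leq5$. So $b=2$, and one block $B_1$ is as in Lemma \ref{lem:block}(2). In particular we are in the quadratic case, and $g_K\geq3$.

Suppose that the other block $B_2$ also has $w_{B_2}=2$. Then $g_K=g=4$, and $K$ contains a single piece, of genus two. Both attaching poles have order six, and each block has the single free order $6$. The complement of $K$ consists of rational trees attached at one point, so $\nu$ has a sublist with sum $6$. No listed signature in genus four has one. We are left with the following case, in which equality again holds:
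\begin{itemize}
\item[(III)] $b=2$, $w_{B_1}=2$, $w_{B_2}=3$ and $g_K\geq3$. One piece of $K$ has genus two, and any others have genus one.
\end{itemize}

In all three cases every $\delta_J$ is zero. So either $J$ is a non-abelian piece of genus one without markings, or $J$ has genus zero, one marking, and $o_J=0$. In the latter case, (F1) shows that the order of the marking is obtained by merging the orders on $K$ at the points of $J\cap K$.

\smallskip
\noindent{\bf Step 3: no non-abelian piece meets $K$.}
Suppose that a non-abelian piece $T\subset J$ meets $K$. Then $\nu$ is one of the signatures \eqref{equ:list}. These have at least three entries and contain neither $6$ nor $9$. Those with three entries do not contain $-1$.

If $J=T$ has genus one, then $T$ is itself the quotient of a level differential. It smooths to a quadratic differential on a torus which is not a square. So $T$ has at least two ends of order $-1$ and one end of positive order. By \eqref{equ:count2}, we get $g=4$, $g_K=1$ and $e_J=3$. The orders on $K$ at these nodes are $-3,-3,-6$.

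If $J$ has genus zero and one marking, then at most one end of $T$ lies outside $K$. Otherwise (F2) would produce a second marking or a cycle in $J$. So $T$ meets $K$ in at least three triple poles, and $g_K\leq2$.

In both cases (III) is excluded. Each block has a positive free order. In case (I), the three poles therefore lie on different blocks, each with free orders of the form $(x,-x)$. In case (II), two of the poles lie on one block. By \eqref{equ:free}, its third free order is $6$ or $9$, and it is $6$ if both poles are triple.

If $J$ has genus one, no further merging takes place, since the genus is already four. So $\nu$ contains $6$ or $9$, a contradiction. We may therefore assume that all $J$ have genus zero. Merging the three entries $-3$ of $\nu_K$ gives a list $\nu'$ with at most four entries. It equals $(3,3,3,-1)$ or contains both $6$ and $-1$. The list $\nu$ is obtained from $\nu'$ by at most one more merge. So $\nu=\nu'$, or $\nu$ has three entries and contains $-1$, $6$ or $9$. This is again a contradiction.

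Hence all entries of $\nu_K$ are at least $-1$, every $J$ is a rational tree with one marking, and $\nu$ arises from $\nu_K$ by merging.

\smallskip
\noindent{\bf Step 4: the quadratic case.}
The list $\nu$ contains $3$. Merging two or more non-zero integers that are at least $-1$ never gives $3$. The ends of abelian pieces have even order, so $3$ is a free order of some block $B$.

Suppose that all attaching poles of $B$ have order four. The free orders of $B$ then add up to $4(w_B-n_B)$, with $n_B\leq w_B\leq3$. This forces $w_B=3$ and free orders $(3,1)$. So $b=2$ and $B$ is null, which contradicts Lemma \ref{lem:block}(3).

Otherwise we are in case (III), and $B=B_2$ because the free order of $B_1$ is even. The orders at the ends of the piece of genus two add up to $4$. So each block has exactly one attaching pole of order six, and any others have order four. The free order of $B_1$ is $6$, and those of $B_2$ add up to $4(3-n_{B_2})+2$. They can include $3$ only if they are $(3,3)$. Then $\nu=\nu_K=(6,3,3)$, which is not listed.

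\smallskip
\noindent{\bf Step 5: the abelian case.}
Here $\mu$ is one of $(3,2,1)$, $(2,2,2)$, $(5,3)$ and $(6,2)$. Every active block has $e_B\geq2$. We now return to orders of $\eta$.

In case (II), \eqref{equ:free} shows that the free orders of a block are $(1,1)$ or $(4)$. They are congruent to $1$ modulo $3$, and the merging $x,y\mapsto x+y+2$ preserves this congruence. None of the four signatures arises.

In case (I), each block is rational, with two double poles and one zero of order $2$. So $\mu$ is $(2,2,2)$ or $(6,2)$. By Lemma \ref{lem:block}(2), the three vectors $R_B$ are non-zero. Each has coordinate sum zero if we choose all lifts in the same copy of $C$. So each is supported on exactly two pieces, namely those that $B$ meets. By \eqref{equ:relations} the three vectors are proportional. Hence $K$ contains exactly two pieces, both of genus one.

Each of these pieces consists of a smooth elliptic curve or a cycle of rational curves, carrying a nowhere vanishing section of its dualizing sheaf, together with rational trees. These trees, the blocks and the curves $J$ all have genus zero and ends of even order. By (F1), the orders at all their nodes are even. So Lemma \ref{lem:parity} applies. The two curves of genus one contribute $1$ each, and the remaining rational curves contribute $0$. The parity is even, whereas the listed components of these two strata are odd. This is the final contradiction.
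\end{proof}

\end{document}
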